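\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\PC}{\mathcal{PC}_{>0}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\Ac}{\mathrm{Area}^{\mathrm{cri}}}
\newcommand{\dg}{^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Case}[1]{\medskip\noindent\textbf{Case #1.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[The first gap for critical areas]{The first gap for critical areas of spherical polyhedral surfaces with regular faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a planar graph with positive combinatorial curvature does not come from a tiling of the sphere by regular polygons, then its critical area is at most $10\arccos\frac13$, with equality only for the elongated pentagonal bipyramid. We also find the least critical area and the four graphs that attain it. This solves both parts of a problem of Akama, Hua and Su.
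\end{abstract}
\maketitle
\tableofcontents

Mathematics Subject Classification 2020: 05C10, 52C20, 51M20.

\section{Introduction}\label{s:intro}

Positive combinatorial curvature is a strong restriction on a planar graph. Higuchi \cite{Hig} conjectured that it forces the graph to be finite, DeVos and Mohar \cite{DM} proved this, and Ghidelli \cite{Gh} found the sharp bound on the number of vertices. Graphs with this property can be built from regular spherical polygons, and the present paper concerns the areas of the resulting surfaces.

Let $G=(V,E,F)$ be a finite simple graph embedded in the $2$-sphere, with all vertex degrees at least three. As in \cite{AHS}, we require $G$ to be a \emph{tessellation}:
\begin{enumerate}[(i)]
\item each face is a disk bounded by a cycle of the graph;
\item each edge lies on two different faces;
\item two closed faces are disjoint or meet in a single vertex or a single edge.
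\end{enumerate}
If the faces at a vertex $x$ have degrees $k_1,\dots,k_N$, the \emph{combinatorial curvature} at $x$ is
$$\Phi(x)=1-\frac N2+\sum_{i=1}^N\frac1{k_i}.$$
Euler's formula gives $\sum_x\Phi(x)=2$. We write $\PC$ for the class of tessellations with $\Phi>0$ at every vertex.

\begin{theorem}[Ghidelli \cite{Gh}]\label{thm:208}
A graph in $\PC$ which is neither a prism nor an antiprism has at most $208$ vertices.
\end{theorem}

Let $D$ be the largest degree of a face, and let $0<a\le 2\pi/D$. Make each face a convex regular polygon of side $a$ in the unit sphere. This gives the \emph{spherical polyhedral surface} $S_a(G)$. The \emph{defect} of a vertex is $2\pi$ minus the total angle there, and $S_a(G)$ has curvature at least $1$ in the sense of Alexandrov exactly when no defect is negative. This happens for some $a$ if and only if $G\in\PC$. Following Akama, Hua and Su \cite{AHS}, we call the largest such $a$ the \emph{critical side length} $a_c(G)$, and the area of $S_{a_c(G)}(G)$ the \emph{critical area} $\Ac(G)$. If $K(x)$ is the defect of $x$ on this surface, the Gauss--Bonnet formula reads
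\begin{equation}\label{eq:GB}
\eps(G):=\sum_{x\in V}K(x)=4\pi-\Ac(G).
\end{equation}
Thus $\Ac(G)=4\pi$ if and only if $G$ belongs to the class $\ST$ of graphs of edge-to-edge tilings of the unit sphere by convex regular polygons. These tilings are known. They were listed in \cite{AHS} by means of the classification of Johnson solids \cite{Jo,Za}, and by Luk, Nedela and Purcell \cite{LNP} without it. For the much larger class $\PC$ the following question was raised.

\begin{problem}[Akama, Hua and Su \cite{AHS}]\label{prob}
Determine
$$A_{\min}:=\inf_{G\in\PC}\Ac(G)\qquad\text{and}\qquad \widetilde A_{\max}:=\sup_{G\in\PC\setminus\ST}\Ac(G).$$
\end{problem}

The number $4\pi-\widetilde A_{\max}$ is the first gap for critical areas. It measures how close regular polygons can come to tiling the sphere without doing so. To our knowledge the best bounds so far are the original ones.

\begin{theorem}[\cite{AHS}]\label{thm:old}
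We have
\begin{gather*}
8.3755\times10^{-2}\le A_{\min}\le2.0961\times10^{-1},\\
1.6471\times10^{-5}\le4\pi-\widetilde A_{\max}\le2.5678\times10^{-1}.
\end{gather*}
\end{theorem}

The last bound is the value for the Johnson solid $J_{16}$, the elongated pentagonal bipyramid. The lower bound for the gap comes from a computer enumeration of the possible defects of a single vertex. Akama and Hua \cite{AH} studied the hyperbolic analogue, which we do not treat.

We use an idea that Hua and Su \cite{HS} introduced for a different gap problem, that of the total combinatorial curvature of infinite planar graphs. They go through the vertex patterns in a suitable order, and show that a vertex of small curvature forces enough curved vertices nearby to reach the extremal value. The cases in which nothing more is forced then reveal the extremal surfaces. We apply this scheme to the spherical defects in \eqref{eq:GB}.

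The new difficulty is that these defects depend on the side length, which is not known in advance. We first show, by volume comparison and Alexandrov's merging of cone points, that a single vertex or edge can carry only about half of the total defect. This confines each pattern to a short interval of side lengths, and so few patterns can occur together. Very short sides are ruled out by Theorem~\ref{thm:208}. The result is the exact gap and its unique extremal graph.

\begin{theorem}\label{thm:gap}
$$\widetilde A_{\max}=10\arccos\tfrac13=4\pi-0.25677\ldots.$$
The only graph in $\PC$ with this critical area is $J_{16}$.
\end{theorem}

The other constant lies strictly between the bounds of Theorem~\ref{thm:old}. Let $a_0=0.06025\ldots$ be the side length for which the angles of the regular spherical triangle, $11$-gon and $13$-gon add up to $2\pi$. Let $A_k$ be the area of the regular spherical $k$-gon of side $a_0$.

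\begin{theorem}\label{thm:min}
$$A_{\min}=18A_3+A_4+A_{11}+A_{13}=0.1141\ldots.$$
It is attained by exactly four graphs, the graphs $\Gamma_1,\dots,\Gamma_4$ on $22$ vertices described in Section~\ref{s:ex}.
\end{theorem}

The proofs use no computer search. Each numerical inequality in them is an evaluation of the elementary formula \eqref{eq:beta} at a stated point.

Section~\ref{s:pre} collects the facts about angles and defects. Theorems~\ref{thm:gap} and \ref{thm:min} are proved in Sections~\ref{s:gap} and \ref{s:min}. Section~\ref{s:ex} describes the extremal graphs, and Section~\ref{s:app} gives a consequence for convex polyhedra in the $3$-sphere.

\section{Preliminaries}\label{s:pre}

The \emph{pattern} of a vertex is the list of the degrees of its faces, regardless of order. We write, for instance, $x=(3,3,4,6)$. We say that $x$ \emph{sees} $(p,q,r)$ if three consecutive faces around $x$ have these degrees. A \emph{$p|q$-edge} is an edge between a $p$-gon and a $q$-gon. A face, or its degree, is \emph{large} if the degree is at least $7$. The \emph{apex} of a triangle adjacent to a face $\sigma$ is its vertex off $\sigma$. The \emph{outer neighbor} of a vertex of degree three on $\sigma$ is its neighbor off $\sigma$. Both exist by (iii). Table~\ref{t:pat} lists the patterns with $\Phi>0$; see \cite{DM}.

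\begin{table}[ht]
\caption{Patterns of positive combinatorial curvature. Here $k$ is the largest entry.}\label{t:pat}
\begin{tabular}{|l|l|l|}
\hline
$(3,3,k)$ & $(3,10,k),\ k\le14$ & $(5,6,k),\ k\le7$\\
$(3,4,k)$ & $(3,11,k),\ k\le13$ & $(3,3,3,k)$\\
$(3,5,k)$ & $(4,4,k)$ & $(3,3,4,k),\ k\le11$\\
$(3,6,k)$ & $(4,5,k),\ k\le19$ & $(3,3,5,k),\ k\le7$\\
$(3,7,k),\ k\le41$ & $(4,6,k),\ k\le11$ & $(3,4,4,k),\ k\le5$\\
$(3,8,k),\ k\le23$ & $(4,7,k),\ k\le9$ & $(3,3,3,3,k),\ k\le5$\\
$(3,9,k),\ k\le17$ & $(5,5,k),\ k\le9$ & \\
\hline
\end{tabular}
\end{table}

We use the parameter $u=\tan^2(a/2)$, and the symbol $\dg$ stands for the factor $\pi/180$. For $0\le u\le\tan^2(\pi/k)$, the angle $\beta_k=\beta_k(u)$ of the regular $k$-gon satisfies $\sin(\beta_k/2)=\sqrt{1+u}\,\cos(\pi/k)$; see \cite{AHS}. Equivalently,
\begin{equation}\label{eq:beta}
\beta_k(u)=180\dg-\arccos\Big(\cos\frac{2\pi}k+u\Big(1+\cos\frac{2\pi}k\Big)\Big).
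\end{equation}
Put $e_k(u)=\beta_k(u)-\beta_k(0)$, so that the $k$-gon has area $ke_k(u)$. The defect of a pattern $P=(k_1,\dots,k_N)$ is
\begin{equation}\label{eq:K}
K_u(P)=360\dg-\sum_i\beta_{k_i}(u)=360\dg\,\Phi(P)-\sum_ie_{k_i}(u).
\end{equation}

\begin{lemma}\label{l:mono}
The function $K_u(P)$ is strictly decreasing in $u$. For $m<n$,
$$\beta_n-\beta_m\ge360\dg\Big(\frac1m-\frac1n\Big),\qquad e_n\ge\frac{\cot(\pi/n)}{\cot(\pi/m)}\,e_m .$$
The function $d(u):=\beta_6-2\beta_3$ is nonnegative and increasing, and $2\beta_3-\beta_5$ is decreasing.
\end{lemma}

\begin{proof}
Differentiation gives $\beta_k'=\tan(\beta_k/2)/(1+u)>0$. With $l_k=\cos(\pi/k)$,
$$\Big(\frac{\beta_n'}{\beta_m'}\Big)^2=\frac{l_n^2}{l_m^2}\cdot\frac{1-(1+u)l_m^2}{1-(1+u)l_n^2},$$
which increases with $u$. Hence $\beta_n'/\beta_m'\ge\cot(\pi/n)/\cot(\pi/m)>1$. For $m=3$ and $n=5,6$ this bound exceeds $2$. Since $d(0)=0$, all the claims follow by integration.
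\end{proof}

The \emph{root} of $P$ is the value of $u$ with $K_u(P)=0$, if there is one. A pattern of Table~\ref{t:pat} has a root whenever the Euclidean angles of all its faces except a largest one add up to at least $180\dg$, because the omitted angle increases to $180\dg$. The patterns in each line below have the common root shown; compare \cite{AHS}.
\begin{equation}\label{eq:roots}
\begin{array}{ll}
(3,4,4,5),\ (4,5,10): & (5-2\sqrt5)/10,\\
(3,3,5,5),\ (3,5,10): & \tan^2(\pi/10),\\
(3,4,4,4),\ (4,4,8): & (2-\sqrt2)/4,\\
(3,3,4,4),\ (3,4,6): & 1/3,\\
(3,3,3,3,3),\ (3,3,3,5),\ (3,5,5):\quad & (3-\sqrt5)/2,\\
(3,3,3,3),\ (3,3,4): & 1.
\end{array}
\end{equation}
Call $G$ \emph{balanced} if all its patterns have one and the same root. Then $\eps(G)=0$. Prisms and antiprisms are balanced.

Set
$$\delta:=K_{1/3}(3,3,3,3,3)=2\pi-5\arccos\tfrac13=7.356\ldots\dg .$$
Table~\ref{t:int} gives an open interval $(u_-,u_+)$ for each pattern $P$ of Table~\ref{t:pat} without a large entry, except $(3,3,5)$ and $(3,3,6)$, and for three more patterns. In each case $K_{u_-}(P)>\delta$, and $P$ has a root smaller than $u_+$. To verify this, evaluate \eqref{eq:beta} at the endpoints, or use \eqref{eq:roots} for the upper one. By monotonicity,
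\begin{equation}\label{eq:int}
0\le K_u(P)\le\delta\quad\Longrightarrow\quad u_-<u<u_+ .
\end{equation}

\begin{table}[ht]
\caption{Patterns $P$ with the endpoints $u_-$ and $u_+$ of their intervals.}\label{t:int}
\small
\begin{tabular}{|lcc|lcc|lcc|}
\hline
$(5,6,6)$&.016&.043&$(3,3,3,3,4)$&.120&.162&$(3,4,6)$&.320&.334\\
$(3,3,5,6)$&.018&.049&$(4,4,8)$&.125&.147&$(3,3,3,3,3)$&.333&.382\\
$(3,4,4,5)$&.020&.053&$(4,5,6)$&.138&.168&$(3,3,3,5)$&.346&.382\\
$(3,3,3,3,5)$&.021&.058&$(3,3,4,5)$&.168&.205&$(3,5,5)$&.346&.382\\
$(4,5,10)$&.030&.053&$(3,6,6)$&.198&.223&$(4,4,4)$&.460&.501\\
$(5,5,6)$&.062&.091&$(4,5,5)$&.205&.238&$(3,4,5)$&.460&.501\\
$(3,3,5,5)$&.072&.106&$(4,4,6)$&.220&.251&$(3,3,3,4)$&.530&.590\\
$(4,6,6)$&.084&.112&$(3,3,3,6)$&.240&.269&$(3,4,4)$&.700&.751\\
$(3,3,4,6)$&.098&.131&$(3,5,6)$&.260&.290&$(3,3,3,3)$&.930&1.01\\
$(3,5,10)$&.100&.106&$(3,3,4,4)$&.290&.334&$(3,3,4)$&.930&1.01\\
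$(3,4,4,4)$&.110&.147&$(4,4,5)$&.310&.346&$(3,3,3)$&1.90&2.01\\
$(5,5,5)$&.116&.146&&&&&&\\
\hline
\end{tabular}
\end{table}

The next lemma prevents the total defect from concentrating. Part (a) is classical; see also \cite{LT}. The surgery in part (b) is the spherical form of Alexandrov's merging of vertices \cite{Al}.

\begin{lemma}\label{l:half}
Let $S$ be a $2$-sphere with a spherical cone metric whose defects are nonnegative and have sum $\eps$.
\begin{enumerate}[(a)]
\item Every defect is at most $\eps/2$.
\item Suppose that $S=S_a(G)$, $a\le2\pi/7$ and $\eps\le2\delta$. If both ends of an edge have the same defect $\kappa$, then $\kappa<3.9\dg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A surface of curvature at least $1$ has area at most that of the spherical suspension over the space of directions at any of its points \cite[\S10]{BGP}. At a point of defect $\kappa$ this says $4\pi-\eps\le2(2\pi-\kappa)$.

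(b) Suppose that $\kappa\ge3.9\dg$. By (a), $\kappa\le\delta$. Take two copies of the isosceles spherical triangle with base $a$ and base angles $\kappa/2$, and glue them along their legs. Slit $S$ along the edge and sew the two bases to the two sides of the slit. The ends of the edge become smooth points. One new cone point appears, and by the cosine law for angles its defect $\kappa'$ satisfies
$$\sin\frac{\kappa'}4=\sin\frac\kappa2\cos\frac a2\ge0.9\sin1.95\dg.$$
So $\kappa'>7\dg$. Part (a) for the new surface gives $\eps-2\kappa+\kappa'\ge2\kappa'$. Hence $\eps\ge2\kappa+\kappa'>14.8\dg>2\delta$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{s:gap}

We have $\eps(J_{16})=2\delta$; see Section~\ref{s:ex}. So fix $G\in\PC$ with
\begin{equation}\label{eq:hyp}
0<\eps:=\eps(G)\le2\delta<14.72\dg .
\end{equation}
We must show that $G=J_{16}$. From now on $u=\tan^2(a_c(G)/2)$ and $K=K_u$. Two facts are used throughout.

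First, $G$ is not balanced. Since $G$ is connected, no nonempty set of vertices whose patterns have a common root is closed under taking neighbors.

Second, $0\le K(x)\le\delta$ at every vertex by Lemma~\ref{l:half}(a), so \eqref{eq:int} applies to every pattern of Table~\ref{t:int} that occurs in $G$. Moreover, $(3,3,k)$ with $k\ge5$ and $(3,4,k)$ with $k\ge7$ do not occur. Indeed, since $u\le\tan^2(\pi/k)$, their defects are at least $180\dg-2\beta_3>27\dg$ and $180\dg-\beta_3-\beta_4>9\dg$ respectively.

We also need upper bounds for $u$ from some patterns with a large entry. Each pattern below has negative defect at the value under it, so $u$ is smaller than that value if the pattern occurs:
\begin{equation}\label{eq:upper}
\begin{array}{c|c|c|c|c|c}
(3,3,4,7)&(3,3,4,8)&(3,3,4,9)&(3,3,4,10)&(3,3,4,11)&(3,3,5,7)\\
.086&.056&.035&.020&.009&.014
\end{array}
\end{equation}
Since $d\ge0$, the same bounds hold when the entries $3,3$ are replaced by $6$.

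\subsection{Patterns with a large entry}
The aim of this subsection is to show that every pattern of $G$ appears in Table~\ref{t:int}. We may assume that $G$ has a large face.

A \emph{block} is a single entry or one of the pairs $(3,3)$, $(3,4)$, $(3,5)$. We divide the blocks into five classes,
$$\{3\},\qquad\{4\},\qquad\{5\},\qquad\{6,(3,3)\},\qquad\{(3,4),(3,5),7,8,9,\dots\},$$
and call the blocks of the last class \emph{wide}.

\begin{lemma}\label{l:block}
If two patterns of $G$ arise by adding blocks $X$ and $Y$ to the same list, then $X$ and $Y$ are in the same class.
\end{lemma}

\begin{proof}
We first show that $u<0.2$. Otherwise the large face is a heptagon, because $\tan^2(\pi/8)<0.2$. As $K_{0.2}(3,3,3,7)<0$ and $K_{0.2}(4,4,7)<0$, Lemma~\ref{l:mono} leaves only $(3,5,7)$ for its vertices. Then triangles and pentagons alternate around a heptagon, which is impossible.

Now $2\beta_3-\beta_5>8\dg$ and $d<11\dg$, by evaluation at $0.2$. Also $\beta_4-\beta_3$, $\beta_5-\beta_4$ and $\beta_7-\beta_6$ exceed $8\dg$, and $\beta_3+\beta_4-\beta_6\ge30\dg-d>8\dg$. So the total angles of blocks from different classes differ by more than $8\dg$, whereas two defects differ by at most $\delta$.
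\end{proof}

If a pattern contains a large entry $k$ and another entry $m$, its remaining entries form a block. Thus Lemma~\ref{l:block} applies to any two consecutive vertices of a large $k$-gon $\sigma$, and we obtain the following.
\begin{itemize}
\item[$(*)$] If one vertex of $\sigma$ is $(5,5,k)$, $(3,5,k)$, $(4,4,k)$ or $(4,5,k)$, then all vertices of $\sigma$ have that pattern. If one vertex is $(3,3,3,k)$ or $(3,6,k)$, then each vertex of $\sigma$ has one of these two patterns.
\end{itemize}

\begin{lemma}\label{l:two}
A vertex $x$ on two large faces is $(3,10,11)$, $(3,11,12)$, or $(3,p,p)$ with $p\le11$. Unless $(3,3,4,11)$ occurs in $G$, all three faces adjacent to the triangle at $x$ are large.
\end{lemma}

\begin{proof}
Suppose that $x=(4,7,q)$ with $q$ large. By Lemma~\ref{l:block} and Table~\ref{t:pat}, both neighbors of $x$ on the heptagon are again of this form. So squares and large faces alternate around the heptagon, which is impossible.

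Hence $x=(3,p,q)$ with $7\le p\le q$ and $p\le11$. The other end of the $p|q$-edge has the same pattern. By Lemma~\ref{l:half}(b), every vertex on two large faces therefore has defect less than $3.9\dg$. Let $xyz$ be the triangle, with $y$ on the $p$-gon and $z$ on the $q$-gon. The pattern of $z$ is $(3,q)$ plus a wide block.

If the block is a large entry $r$, then $y=(3,p,r)$, and
$$360\dg\Big(\frac1p-\frac1q\Big)\le\beta_q-\beta_p=K(y)-K(z)<3.9\dg .$$
This gives the stated list.

If $z=(3,3,5,q)$, then $p=q=7$ and $\beta_7\le360\dg-2\beta_3-\beta_5\le132\dg$. So $K(x)\ge\beta_3+\beta_5-\beta_7\ge36\dg$, which is too large.

Finally let $z=(3,3,4,q)$, so that $q\le11$. If $p\le10$, then $K(x)\ge K(3,\min\{q,10\},q)$. Evaluate the right side at the bound \eqref{eq:upper}. For $q=7,8,9,10,11$ it exceeds $17\dg$, $11\dg$, $7\dg$, $3.95\dg$, $4.9\dg$ respectively, a contradiction. So $p=q=11$ and $z=(3,3,4,11)$.
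\end{proof}

In Cases 1--5, $\sigma$ is a large $k$-gon with a vertex of the stated pattern, and $(*)$ is used without comment.

\Case{1} $(5,5,k)$. The outer neighbors of the vertices of $\sigma$ contain $(5,5)$. By Lemma~\ref{l:block} they have the form $(5,5,m)$ with $m$ large. A pentagon adjacent to $\sigma$ contains two of them, so its fifth vertex lies on two large faces and a pentagon. Table~\ref{t:pat} has no such pattern. This case does not occur.

\Case{2} $(3,5,k)$. Triangles and pentagons alternate around $\sigma$, so $k$ is even. The apex of such a triangle sees $(5,3,5)$, and Lemma~\ref{l:block} shows that it is $(3,3,5,5)$. Hence $0.072<u<0.106$. As $\tan^2(\pi/12)<0.072$ and $K_{0.106}(3,5,8)>20\dg$, we get $k=10$.

\Case{3} $(4,4,k)$. The face $\sigma$ is surrounded by a belt of squares. Each outer neighbor is $(4,4)$ plus a wide block. If one of these blocks is a large entry, the corresponding face contains the next outer neighbor too, and hence all of them. Then $G$ is a prism, which is balanced.

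So the outer neighbors are all $(3,4,4,m)$, with the same $m\in\{4,5\}$, and triangles and $m$-gons alternate beyond the belt. In particular $k$ is even. If $m=5$, the apex of one of these triangles sees $(5,3,5)$, which Table~\ref{t:int} forbids for $u<0.053$. Thus $m=4$, $u>0.110>\tan^2(\pi/10)$, and $k=8$.

\Case{4} $(4,5,k)$. Again $k$ is even. Each outer neighbor is $(3,4,4,5)$, or $(4,5,m)$ with $m$ large. As in Case 1, the two outer neighbors on a pentagon adjacent to $\sigma$ cannot both be of the second kind. A vertex $(3,4,4,5)$ lies on only one pentagon, so there are at least $k/2$ such vertices. In particular $u<0.053$, and $K_{0.053}(4,5,8)>11\dg$ gives $k\ne8$.

If $k\ge12$, then $u<0.033$, since $K_{0.033}(4,5,12)<0$. In that case $\eps\ge6K_{0.033}(3,4,4,5)>24\dg$. Hence $k=10$.

\Case{5} $(3,3,3,k)$ or $(3,6,k)$. We show that this case does not occur.

Suppose first that all vertices of $\sigma$ are $(3,3,3,k)$. Let $w_1,\dots,w_k$ be the apexes of the triangles adjacent to $\sigma$, in cyclic order. Each $w_i$ is joined to $w_{i\pm1}$, and its pattern is $(3,3,3)$ plus a wide block. If one of these blocks is a large entry, then as in Case 3 all are, and $G$ is an antiprism.

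So the $w_i$ are all $(3,3,3,3,m)$, with the same $m\in\{4,5\}$. Triangles and $m$-gons alternate beyond the edges $w_iw_{i+1}$, and the third vertex of such a triangle sees $(m,3,m)$. By Table~\ref{t:int}, $m=4$ and this vertex is $(3,4,4,4)$. Hence $u<0.147$. Each $w_i$ lies on only one triangle adjacent to $\sigma$, since its other faces contain $w_{i-1}$ or $w_{i+1}$. So the $w_i$ are distinct, and $\eps\ge7K_{0.147}(3,3,3,3,4)>7\cdot2.5\dg$, contrary to \eqref{eq:hyp}.

Suppose now that $h\ge1$ hexagons are adjacent to $\sigma$. Then $\sigma$ has $2h$ vertices $(3,6,k)$ and $n=k-2h$ vertices $(3,3,3,k)$, and
\begin{equation}\label{eq:d}
K(3,3,3,k)=K(3,6,k)+d\ge d .
\end{equation}
Let $x=(3,6,k)$ be on $\sigma$, and let $xyz$ be its triangle, with $z$ on $\sigma$. If $z=(3,6,k)$, then $y=(3,6,6)$, contrary to Lemma~\ref{l:block}. So $z=(3,3,3,k)$. This shows that $n\ge h$, that is, $n\ge k/3$. The vertex $y$ sees $(6,3,3)$, and by Lemma~\ref{l:block} it is $(3,3,4,6)$ or $(3,3,5,6)$. The same alternative holds for all choices of $x$.

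\begin{itemize}
\item Let $y=(3,3,4,6)$, so that $0.098<u<0.131$. Since $K_{0.131}(3,3,3,8)>8\dg$, we have $k\ge9$ and $n\ge3$. Since $K_{0.113}(3,6,9)<0$, we have $u<0.113$. Therefore
$$\eps\ge3d(0.098)+K_{0.113}(3,3,4,6)>3\cdot3.9\dg+4.1\dg>2\delta .$$

\item Let $y=(3,3,5,6)$, so that $0.018<u<0.049$. Let $xyy_1y_2y'x'$ be the hexagon at $x$, with $x'$ on $\sigma$. Its edges $yy_1$ and $y_2y'$ lie on pentagons. By Table~\ref{t:int} and \eqref{eq:upper}, each of $y_1,y_2$ is $(5,6,6)$ or $(3,3,5,6)$.

Suppose that both are $(3,3,5,6)$. Then there are consecutive triangles $cty_1$, $cy_1y_2$, $cy_2t'$ around a vertex $c$, with $t$ and $t'$ on the two pentagons. The vertex $c$ is $(3,3,3,3,5)$, or $(3,3,3,m)$ with $m$ large. So $t$ or $t'$ sees $(5,3,5)$ or $(5,3,m)$. In the present range of $u$, this contradicts Table~\ref{t:int}, Case 2 or \eqref{eq:upper}.

Thus $(5,6,6)$ occurs and $u<0.043$. If $k\le13$, each vertex of $\sigma$ has defect at least $K_{0.043}(3,6,13)>5\dg$, which is too much. So $k\ge14$. The $2h$ vertices $y$ are distinct, since each lies on only one hexagon. By \eqref{eq:d},
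$$\eps\ge nd+2hK(y)\ge2K(y)+12\min\{d,K(y)\}.$$
For $0.018<u\le0.03$ we have $d>0.6\dg$ and $K(y)>4.6\dg$, so $\eps>16\dg$. For $0.03\le u<0.043$ we have $d>1.04\dg$ and $K(y)>1.35\dg$, so $\eps>15\dg$.
\end{itemize}
Both alternatives contradict \eqref{eq:hyp}.

\medskip
The patterns outside Table~\ref{t:int} that are still possible are those of Lemma~\ref{l:two} and
\begin{equation}\label{eq:left}
(3,3,5,7),\quad(5,6,7),\quad(4,6,k),\quad(3,3,4,k)\qquad(7\le k\le11).
\end{equation}

\begin{lemma}\label{l:small}
We have $u>0.009$. In particular $(3,3,4,11)$ and $(4,6,11)$ do not occur.
\end{lemma}

\begin{proof}
Suppose that $u\le0.009$. Then no pattern of Table~\ref{t:int} occurs, and
$$e_3<0.30\dg,\ \ e_4<0.52\dg,\ \ e_5<0.72\dg,\ \ e_6<0.90\dg,\ \ e_7<1.09\dg,\ \ e_{11}<1.81\dg .$$
We claim that $360\dg\Phi(x)\le3.3\dg+2K(x)$ for every vertex $x$. For the patterns \eqref{eq:left}, the sum $\sum e_{k_i}$ in \eqref{eq:K} is less than $3.3\dg$. For $(3,11,12)$ we have $360\dg\Phi<3\dg$. For the other patterns of Lemma~\ref{l:two}, the sum is less than $4\dg$ and $K(x)\ge K_{0.009}(3,11,11)>1.5\dg$. This proves the claim.

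Since $G$ is not balanced, Theorem~\ref{thm:208} applies. Summing the claim over the vertices gives $720\dg\le208\cdot3.3\dg+2\eps<716\dg$, which is absurd. The last assertion follows from \eqref{eq:upper}.
\end{proof}

We now exclude the remaining patterns.

\Case{6} A vertex lies on two large faces. By Lemmas~\ref{l:two} and \ref{l:small}, so do its three neighbors, and hence so do all vertices. Then triangles and large faces alternate around each large face, so large faces have even degree. By Lemma~\ref{l:two} each vertex is $(3,p,p)$, and adjacent vertices have the same $p$. So $G$ is balanced, a contradiction.

\Case{7} $(3,3,5,7)$ or $(5,6,7)$. Here $u<0.014$, so only the patterns \eqref{eq:left} can occur. Of these, $(4,6,7)$ and $(3,3,4,7)$ are excluded by $K_{0.014}(4,6,7)>15\dg$. Let $W$ be the set of vertices $(3,3,5,7)$ and $(5,6,7)$. It contains all vertices of pentagons and heptagons, and no vertex of a square.

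An edge $xw$ with $x\in W$ and $w\notin W$ must therefore be a $3|3$-edge, with $w=(3,3,4,k)$. The third vertices of its two triangles lie on the pentagon and the heptagon at $x$. But one of them lies on the square at $w$, a contradiction. So $W=V$. Then $\Phi=1/105$ everywhere and $G$ has $210$ vertices, contrary to Theorem~\ref{thm:208}.

\medskip
In Cases 8 and 9 we have $u<0.086$ by \eqref{eq:upper}. By the previous cases and Table~\ref{t:int}, the following then hold.
\begin{itemize}
\item[$(**)$] A vertex on three triangles is $(3,3,3,3,5)$. A vertex that sees $(4,3,3)$ is $(3,3,4,m)$ with $m$ large. A vertex that sees $(4,3,4)$ is $(3,4,4,5)$. No vertex lies on a triangle, a pentagon and a large face.
\end{itemize}

\Case{8} $x=(4,6,k)$ with $7\le k\le10$. By Lemma~\ref{l:block}, the neighbor of $x$ along the $6|k$-edge is $(4,6,k)$. The neighbor $v$ along the $4|6$-edge is $(4,6,m)$ with $m$ large. The third neighbor $x'$ is $(4,6,k)$ or $(3,3,4,k)$.

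Suppose the latter, and let $xx'v'v$ be the square. Then $x'v'$ lies on a triangle $x'v'w$, and $v'=(3,3,4,m)$. The second triangles at $x'$ and $v'$ are $x'wy$ and $v'wy'$, with $y$ on the $k$-gon and $y'$ on the $m$-gon. So $w=(3,3,3,3,5)$, and its pentagon contains $y$ or $y'$. This contradicts $(**)$.

Hence every vertex of $G$ has the form $(4,6,m)$ with $m$ large. Squares and hexagons alternate around each large face, so $m\in\{8,10\}$. Since $\beta_{10}-\beta_8\ge9\dg>\delta$, only one value occurs, and $G$ is balanced. This is a contradiction.

\Case{9} $(3,3,4,k)$ with $7\le k\le10$. By $(*)$ and the previous cases, all vertices of the $k$-gon $\sigma$ have this pattern.

Suppose that the faces at some $x\in\sigma$ come in the cyclic order $k,3,4,3$, and let $xywz$ be the square. Each of $y,z$ is the apex of a triangle adjacent to $\sigma$, so it sees $(4,3,3)$ or $(4,3,4)$. By $(**)$ it has degree four, and its fourth face is large or a pentagon. These fourth faces lie across $yw$ and $zw$. So $w$ sees $(p,4,q)$, where each of $p,q$ is $5$ or large. Table~\ref{t:int} excludes $(4,5,5)$, and Case 6 excludes two large entries. The pattern $(4,5,m)$ with $m$ large contradicts $(*)$, since the $m$-gon also has a vertex $(3,3,4,m)$.

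Therefore triangles and squares alternate around $\sigma$. The apex $w$ of such a triangle sees $(3,3,3)$, so $w=(3,3,3,3,5)$. Let $v_0,\dots,v_4$ be its neighbors in order, with $v_0,v_4$ on the pentagon. By symmetry we may assume that $v_1v_2$ is the edge of $\sigma$. Then $v_2v_3$ lies on a square, and $v_3$ sees $(4,3,3)$. By $(**)$ the edge $v_3v_4$ lies on a large face, and then $v_4$ violates $(**)$.

\subsection{The remaining patterns}
All patterns of $G$ now appear in Table~\ref{t:int}. We split the argument according to the value of $u$.

\Case{10} $u<0.058$. The possible patterns are
$$(3,4,4,5),\quad(4,5,10),\quad(5,6,6),\quad(3,3,5,6),\quad(3,3,3,3,5).$$
Each vertex lies on exactly one pentagon.

Let $W$ be the set of vertices with the first two patterns. It contains all vertices of squares and decagons. An edge $xy$ with $x\in W$ that lies on no such face is a $3|5$-edge. Let $xyz$ be its triangle. Then $z$ lies on a square, so $z=(3,4,4,5)$, and $yz$ lies on a square or a pentagon. It cannot be a pentagon, since $y$ already has one. So $y\in W$. Thus $W$ is closed under taking neighbors, and it is empty by \eqref{eq:roots}.

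The other three patterns have $\Phi=1/30$. So $G$ has $60$ vertices and $12$ disjoint pentagons. If it has $T$ triangles and $h$ hexagons, Euler's formula gives $T=80-4h$.

\begin{itemize}
\item Suppose that $(5,6,6)$ occurs. Then $u<0.043$, so $K(3,3,5,6)>1.35\dg$ and $K(3,3,3,3,5)>2.7\dg$. Counting corners of triangles gives $\eps\ge3T\cdot0.675\dg$, so $T\le7$. As $G$ is not balanced, $T=4$.

No vertex lies on all four triangles, since an end of its fan would lie on only one. So the triangles cover six vertices, all $(3,3,5,6)$. If no two triangles shared an edge, these six vertices would be closed under taking neighbors. Hence two of the triangles are $xwy$ and $xwz$. Each of the six vertices is covered twice, so the other two triangles are $x'w'y$ and $x'w'z$.

The four paths from $y$ to $z$ through $x,w,w',x'$ use all edges at $y$ and at $z$, and by planarity they have the same cyclic order at both ends, up to reversal. Label them so that the path through $x'$ is next to that through $x$. Then the pentagon and the hexagon at $x$ both contain $x'$. By (iii), $xx'$ is their common edge. So one of them is the triangle $xyx'$, a contradiction.

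\item Suppose that $(5,6,6)$ does not occur. Then $(3,3,5,6)$ does, and $K(3,3,3,3,5)>K_{0.049}(3,3,3,3,5)>1.6\dg$. So at most nine vertices are $(3,3,3,3,5)$, and some pentagon $\Pi$ has only vertices $(3,3,5,6)$.

Among the five faces adjacent to $\Pi$, no two hexagons are consecutive. No three triangles are consecutive either, for the apex of the middle one would see $(6,3,6)$. As five is not a multiple of three, some triangle lies between two hexagons. Its apex $w$ sees $(3,3,3)$, so $w=(3,3,3,3,5)$. Name its neighbors $v_0,\dots,v_4$ as in Case 9, with $v_1v_2$ on $\Pi$. Then $v_3$ sees $(6,3,3)$, so $v_3v_4$ lies on a pentagon. Now $v_4$ sees $(5,3,5)$, a contradiction.
\end{itemize}

\Case{11} $0.058\le u<0.168$. Table~\ref{t:int} leaves ten patterns, which we remove in turn.

\begin{itemize}
\item If $(4,5,6)$ occurs, no other pattern of $G$ contains $(4,5)$ or $(5,6)$. So squares and hexagons alternate around a pentagon, which is impossible.

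\item If $(5,5,5)$ occurs, no other pattern of $G$ contains $(5,5)$. So $G$ is balanced.

\item If $(5,5,6)$ occurs, then $u<0.091$ and no other pattern of $G$ contains $(5,6)$. So some hexagon has only vertices $(5,5,6)$. Their outer neighbors are $(5,5,6)$ or $(3,3,5,5)$. Let $xvtv'x'$ be an adjacent pentagon, with $x,x'$ on the hexagon. If $v=(5,5,6)$, then $t=(5,5,6)$, and $v'$ sees $(5,5,5)$, which was excluded. So the six outer neighbors are $(3,3,5,5)$. They are distinct, as each has only one $5|5$-edge. Hence $\eps\ge6K_{0.091}(3,3,5,5)>19\dg$.

\item Let $W$ be the set of vertices $(3,3,5,5)$ and $(3,5,10)$. It now contains all vertices of pentagons and decagons. If $xw$ is an edge with $x\in W$ and $w\notin W$, then it is a $3|3$-edge, and $w=(3,3,4,6)$ because $u<0.106$. The third vertices of its two triangles lie on pentagons, and one of them lies on the square at $w$. This is impossible. So $W$ is empty by \eqref{eq:roots}.

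\item If $(4,6,6)$ occurs, then $u<0.112$. Some such vertex has a neighbor of another pattern, which must be $(3,3,4,6)$. The two triangles at this neighbor cover at least four vertices, each $(3,3,4,6)$ or $(3,4,4,4)$. Both patterns have $K_{0.112}>4\dg$, so $\eps>16\dg$.

\item If $(3,3,4,6)$ occurs, then $u<0.131$. The other three remaining patterns, $(4,4,8)$, $(3,4,4,4)$ and $(3,3,3,3,4)$, all have $K_{0.131}>3\dg$. So at most four vertices have these patterns, and there is no octagon. Then $\Phi=1/12$ everywhere and $G$ has $24$ vertices. The number of vertices $(3,3,4,6)$ is six times the number of hexagons and is at least $20$. So it is $24$, and $G$ is balanced.

\item Only $(3,4,4,4)$, $(4,4,8)$ and $(3,3,3,3,4)$ are left. By \eqref{eq:roots}, the last one occurs together with one of the others. So $u<0.147$ and $K(3,3,3,3,4)>2.5\dg$, and there are at most five vertices $(3,3,3,3,4)$. The $3|3$-edges form a $3$-regular simple graph on these vertices, which must be the complete graph on four vertices. Each of the four lies on exactly two triangular faces bounded by edges of this graph. These faces then have eight corners in total, which is not a multiple of three.
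\end{itemize}
So Case 11 does not occur.

\Case{12} $u\ge0.168$. Since $G$ is not balanced, two adjacent vertices have patterns with different roots. These patterns have two entries in common, counted with multiplicity, and their intervals overlap. By Table~\ref{t:int} and \eqref{eq:roots} they form one of the pairs
$$\{(3,3,3,6),(3,5,6)\},\quad\{(3,3,4,4),(4,4,5)\},\quad\{(3,3,4,4),(3,3,3,3,3)\}.$$
For the first pair, every vertex of a pentagon is $(3,5,6)$, so triangles and hexagons alternate around it. This is impossible. Hence $(3,3,4,4)$ occurs, and the only other possible patterns are $(3,4,6)$, $(4,4,5)$ and $(3,3,3,3,3)$. The least of their roots is $1/3$, so $u=1/3$.

Suppose that $G$ has a pentagon. Its vertices are $(4,4,5)$, so it is surrounded by five squares. If one outer neighbor is $(4,4,5)$, then all are, and $G$ is a prism. So all outer neighbors are $(3,3,4,4)$. Consecutive triangles beyond the belt then share an edge, and the five triangles close up around a vertex $(3,3,3,3,3)$. This gives $\eps\ge5K_{1/3}(4,4,5)+\delta>14\dg+\delta$, a contradiction.

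So some vertex $p=(3,3,3,3,3)$ has a neighbor $v=(3,3,4,4)$. The neighbors of $p$ form a $5$-cycle, and both edges of this cycle at $v$ lie on squares. Hence the next vertices of the cycle are also $(3,3,4,4)$, and so are all five. The five triangles at $p$ are thus surrounded by a belt of five squares. The vertices on the far side of the belt contain $(4,4)$, so they are $(3,3,4,4)$. As before, five triangles with a common vertex close the surface. Therefore $G=J_{16}$.

\medskip
By \eqref{eq:GB}, $\widetilde A_{\max}=4\pi-2\delta=10\arccos\frac13$, and $J_{16}$ is the only graph with this critical area. \qed

\section{Proof of Theorem \ref{thm:min}}\label{s:min}

Let $u_0=\tan^2(a_0/2)$ be the root of $(3,11,13)$. From \eqref{eq:beta}, $u_0\approx0.00090826$ and
$$A_3\approx0.001573,\quad A_4\approx0.003633,\quad A_{11}\approx0.034108,\quad A_{13}\approx0.048074 .$$
Put $A_*=18A_3+A_4+A_{11}+A_{13}<0.115$. The graphs $\Gamma_j$ of Section~\ref{s:ex} have critical area $A_*$. So it suffices to show that a graph $G\in\PC$ with $\Ac(G)\le A_*$ is one of them.

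As in \cite{AHS}, we start from a vertex that determines the critical side length. No face of $S_{a_c(G)}(G)$ is a hemisphere, since the area is small. Hence some vertex $x=(k_1,\dots,k_N)$ has defect zero, and $\sum e_{k_i}=2\pi\Phi(x)$ by \eqref{eq:K}. As $e_k$ increases with $k$, Chebyshev's sum inequality gives
\begin{equation}\label{eq:cheb}
\Ac(G)\ge\sum_ik_ie_{k_i}\ge2\pi\Phi(x)\,\frac{k_1+\dots+k_N}N .
\end{equation}
If $\Phi(x)\ge1/132$, the right side exceeds $0.14$. The patterns with $\Phi<1/132$ are read off from Table~\ref{t:pat}; compare \cite{HS2}. Apart from $(3,11,13)$, they are the following.
\begin{itemize}
\item $(3,6,k)$, $(4,4,k)$ and $(3,3,3,k)$ with $k>132$. Here $\Phi=1/k$, and \eqref{eq:cheb} gives at least $\pi/2$.
\item $(3,8,k)$ with $21\le k\le23$. Here $\Phi\ge1/552$, and \eqref{eq:cheb} gives more than $0.12$.
\item $(3,9,16)$, $(3,9,17)$, $(3,10,14)$, $(4,5,18)$ and $(4,5,19)$. Here $\Phi\ge1/380$ and $\sum k_i\ge27$, which gives more than $0.14$.
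\item $(4,7,9)$. Here $\Phi=1/252$, which gives more than $0.16$.
\item $(3,7,k)$ with $32\le k\le41$. By Lemma~\ref{l:mono},
$$\frac{e_k}{e_3+e_7+e_k}\ge\frac{\cot(\pi/32)}{\cot(\pi/3)+\cot(\pi/7)+\cot(\pi/32)}>0.79 .$$
So $ke_k>0.79\cdot2\pi(1-k/42)>0.118$.
\end{itemize}
Hence $x=(3,11,13)$ and $a_c(G)=a_0$.

Let $P$ and $Q$ be the $11$-gon and the $13$-gon at $x$. They meet in an edge $xy$, where $y=(3,11,13)$ too. Together they have $22$ vertices and $23$ edges. Let $F'$ be the set of the other faces. Euler's formula gives $\sum_{\sigma\in F'}(\deg\sigma-2)=2|V|-24$. With $s_k=A_k-(k-2)A_3$ we obtain
\begin{equation}\label{eq:surplus}
\Ac(G)-A_*=2(|V|-22)A_3+\sum_{\sigma\in F'}s_{\deg\sigma}-s_4 .
\end{equation}
Here $s_3=0$ and $0<s_4<0.4A_3$. Lemma~\ref{l:mono} gives $A_k\ge A_3\,k\cot(\pi/k)/\sqrt3$, so $s_k>0.9A_3$ for $k\ge5$. Since the left side of \eqref{eq:surplus} is not positive, $|V|=22$, and $F'$ consists of $20$ triangles, or of $18$ triangles and one square.

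Call the edges outside $P\cup Q$ \emph{rungs}. By Euler's formula there are $19$ rungs in the first case and $18$ in the second. By (iii), no rung joins two vertices of $P$ or two vertices of $Q$. So each rung joins one of the nine vertices of $P\setminus Q$ to one of the eleven vertices of $Q\setminus P$. A vertex of a large face has degree at most four, so it meets at most two rungs. Hence there are exactly $18$ rungs, two at each vertex of $P\setminus Q$, and $F'$ contains a square.

The rungs cut the complement of $P\cup Q$ into a strip of faces, which begins and ends with the triangles at $x$ and $y$. By (iii), the square has one edge on $P$ and one on $Q$. Two consecutive rungs share a vertex unless the square lies between them. So the rungs form two zigzag paths, and the ends of both lie on $Q$. If the first path contains $j$ vertices of $P$, then $1\le j\le8$ and $G=\Gamma_j$. \qed

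\section{Examples}\label{s:ex}

\subsection{The graph $J_{16}$}
Attach a pyramid to each pentagon of a pentagonal prism. The resulting graph has ten vertices $(3,3,4,4)$ and two vertices $(3,3,3,3,3)$. By \eqref{eq:roots} its critical parameter is $u=1/3$, that is, $a_c=\pi/3$. The first ten vertices have defect zero and the other two have defect $\delta$. Thus $\Ac(J_{16})=4\pi-2\delta=10\arccos\frac13$. This is the example of \cite{AHS}.

\subsection{The graphs $\Gamma_j$}
Glue an $11$-gon $xp_1\cdots p_9y$ to a $13$-gon $xq_1\cdots q_{11}y$ along the edge $xy$. Fix $1\le j\le8$. Outside the two polygons, join $p_i$ to $q_i$ and $q_{i+1}$ for $i\le j$, and to $q_{i+1}$ and $q_{i+2}$ for $i>j$. The result is a tessellation $\Gamma_j$, whose other faces are $18$ triangles and the square $p_jp_{j+1}q_{j+2}q_{j+1}$. Its patterns are
\begin{gather*}
x,y=(3,11,13),\qquad p_j,p_{j+1}=(3,3,4,11),\\
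q_1,q_{11}=(3,3,13),\qquad q_{j+1},q_{j+2}=(3,4,13),
\end{gather*}
with $(3,3,3,11)$ at the other $p_i$ and $(3,3,3,13)$ at the other $q_i$. So $\Gamma_j\in\PC$. At side length $a_0$ the defects of $x$ and $y$ vanish and all others are positive. Hence $a_c(\Gamma_j)=a_0$ and $\Ac(\Gamma_j)=A_*$.

Exchanging $x$ and $y$ identifies $\Gamma_j$ with $\Gamma_{9-j}$. The position of the square along the $11$-gon distinguishes $\Gamma_1,\dots,\Gamma_4$.

\section{Applications}\label{s:app}

Theorem~\ref{thm:gap} also controls side lengths below the critical one, and hence the boundaries of convex polyhedra in the unit $3$-sphere.

\begin{corollary}
\begin{enumerate}[(a)]
\item Suppose that $S_a(G)$ has curvature at least $1$ and area at least $10\arccos\frac13$. Then $G\in\ST$, or $G=J_{16}$ and $a=\pi/3$.
\item Let $\Omega$ be a three-dimensional convex polyhedron with regular faces in an open hemisphere of the unit $3$-sphere. If its surface area exceeds $10\arccos\frac13$, then its graph belongs to $\ST$.
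\end{enumerate}
\end{corollary}

\begin{proof}
(a) We have $G\in\PC$ and $a\le a_c(G)$. The area $ke_k$ of each face increases strictly with $a$, so the claim follows from Theorem~\ref{thm:gap}.

(b) Central projection maps $\Omega$ to a Euclidean convex polyhedron, so its graph $G$ is a tessellation. Adjacent faces have the same side length, so $\partial\Omega=S_a(G)$ for some $a$. By convexity no defect is negative, and (a) applies.
\end{proof}

\end{document}
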